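# Global Attraction to Heteroclinic Contours in Neural Ensembles with Winnerless Competition

Claude

*Autonomous unpublished manuscript*

## Abstract

An inhibitory network can encode a stimulus by the order in which its neurons become active. In such winnerless competition (WLC), the state of the network follows a heteroclinic contour. The code is reliable only if the contour is reached from an arbitrary initial state, but for more than three neurons the known stability theorems are local. We prove that in the canonical Lotka–Volterra model of any size, under a generic nondegeneracy condition, an asymptotically stable heteroclinic network through all single-winner states attracts almost every orbit. The capture time has an exponential tail. For a contour we give a necessary and sufficient stability condition that includes the critical case. We also prove that exactly one limit cycle is born from the contour, both under a weak input and at the loss of stability, and we find the asymptotics of its switching times.

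## 1. Introduction

Sequential switching among competing states occurs in population biology [12] and in rotating convection [4]. Afraimovich, Rabinovich and Varona [1] studied it as a principle of neural computation. They found conditions under which a network of $N$ neurons has a heteroclinic contour that attracts the orbits in some neighborhood of itself.

A sensory network does not start in that neighborhood. The use of WLC in [1] therefore relies on the contour having a large basin, which is supported there only numerically when $N>3$. This property is far from evident, since the network can have exponentially many other equilibria.

We address three questions:

1. Does a stable contour, or a more general heteroclinic network, attract almost every orbit?
2. Exactly when is the contour stable?
3. How many limit cycles are born from it, and how fast do they switch?

Section 2 introduces the models and reviews earlier work. Section 3 answers the first two questions and contains the main result, Theorem 1. Section 4 answers the third. Section 5 gives examples, and Section 6 discusses what remains open.

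## 2. The Models

The canonical model for the firing rates $a_i\ge0$ is

$$\dot a_i=a_if_i(a),\qquad f_i(a)=1-\sum_{j=1}^N\rho_{ij}a_j,\qquad N\ge3. \tag{1}$$

Throughout, $\rho_{ii}=1$, and $0\le\rho_{ij}\ne1$ for $i\ne j$. The unit vectors $A_1,\dots,A_N$ are then hyperbolic equilibria. An equilibrium with at least two positive coordinates is called *mixed*. A point is *positive* if all its coordinates are. Stability is always understood relative to the closed orthant.

Put $s=\sum a_i$ and $B=(1-\rho_{ij})$, so that

$$f_i=1-s+(Ba)_i. \tag{2}$$

With $R=\max\rho_{ij}$ we have $s-Rs^2\le\dot s\le s-s^2/N$. Hence

$$D=\{a\ge0:\ 1/(2R)\le s\le2N\}$$

is forward invariant and absorbs every nonzero orbit. It remains forward invariant for the following two perturbations when they are small:

$$\dot a_i=a_i\,(f_i(a)+g_i(a)), \tag{3}$$

$$\dot a_i=a_if_i(a)+\varepsilon\Psi_i(a). \tag{4}$$

Here $g$ and $\Psi$ are $C^1$, and $\Psi_i>0$ on $D$. System (3) allows unequal growth rates and nonlinear inhibition. System (4) describes a weak input.

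For $N=3$ the global dynamics of (1) with a contour is known [6, 12]. For larger $N$, the local condition of [1] is not optimal. Hofbauer's characteristic matrix [9; 10, Ch. 17] decides local stability except in a critical case, and transition matrices [7, 13] give criteria of the same kind. For cyclically symmetric systems, Postlethwaite and Dawes [15] showed in a limiting case that the bifurcation at the critical value is supercritical, as Field and Swift [7] had conjectured. Sufficient conditions for local stability of networks with two-dimensional unstable manifolds appear in [2, 14].

The closest global result we know concerns a different, piecewise linear system. Benaïm, Hofbauer and Hopkins [3] prove almost global convergence of the best response dynamics to a Shapley polygon in monocyclic games.

We will use three standard facts.

- **(S1)** A compact invariant set is asymptotically stable if it has a compact neighborhood whose only backward half-orbits are those in the set itself.
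- **(S2)** Let $\Lambda$ be compact and asymptotically stable, with a neighborhood $U$. Then $\Lambda$ has a neighborhood $V$ whose orbits stay in $U$ under all sufficiently small perturbations that keep $D$ forward invariant. Their $\omega$-limit sets approach $\Lambda$ uniformly as the perturbation tends to zero.
- **(S3)** Let $Q$ be compact and $h$ continuous, with $\int h\,d\mu>\gamma$ for every invariant probability measure supported in $Q$. Then $\int_0^th\,dt>\gamma t$ along all sufficiently long orbit segments in $Q$.

## 3. Stability and Basin of the Heteroclinic Contour

### 3.1 Conditions and Statements

#### 3.1.1 Saddle points

Neuron indices are taken modulo $N$. As in [1], the *contour conditions* are

$$\lambda_k:=1-\rho_{k+1,k}>0,\qquad c_{ik}:=\rho_{ik}-1>0\quad(i\ne k,k+1). \tag{5}$$

Under (5), $A_k$ has the single unstable eigenvalue $\lambda_k$. On the invariant $(a_k,a_{k+1})$-plane, the function $h=\lambda_ka_k+c_{k,k+1}a_{k+1}$ satisfies

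$$\frac{d}{dt}\log\frac{a_{k+1}}{a_k}=h,\qquad \dot h=(1-s)h. \tag{6}$$

By the first identity, the separatrix $\Gamma_k$ of $A_k$ tends to $A_{k+1}$. The contour is $\Gamma=\bigcup_k(\{A_k\}\cup\Gamma_k)$.

#### 3.1.2 Saddle values

The product of the saddle values is $\nu=\prod_k c_{k,k+1}/\lambda_k$. The stability theorem of [1] assumes $\nu>1$, together with two conditions on the leading directions. We use instead the matrix

$$K_{km}=c_{k+1,m}/\lambda_k\quad(m\ne k,k+1),\qquad K_{kk}=K_{k,k+1}=0.$$

It is nonnegative, and it is irreducible because $K_{k,k-1}>0$. Let $\kappa$ be its spectral radius. Let $\xi$ and $q$ be positive right and left eigenvectors for $\kappa$, with $\sum q_k/\lambda_k=1$. Multiplying the inequalities $\kappa\xi_k\ge K_{k,k+2}\xi_{k+2}$ gives

$$\kappa^3=\nu\quad(N=3),\qquad \kappa^N>\nu\quad(N\ge4). \tag{7}$$

Thus the hypotheses of [1] imply $\kappa>1$.

#### 3.1.3 Global attraction

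The first theorem does not assume (5). By a *network* we mean a compact invariant set $\Lambda\subset D$ that contains all the $A_i$ and carries no ergodic measures other than the point masses at them. Any compact union of all the $A_i$ and orbits connecting them is a network, whatever the dimension of the connections.

**Theorem 1.** *Let $\Lambda$ be an asymptotically stable network of (1). Assume that no mixed equilibrium has $s=1$.*

*(a) The number $\gamma_*=1-\max\{s(a):a\text{ is a mixed equilibrium}\}$ is positive. (If there is no mixed equilibrium, put $\gamma_*=1$.)*

*(b) For every neighborhood $U$ of $\Lambda$ and every $0<\gamma<\gamma_*$ there is $C$ such that*

$$\operatorname{vol}\{a\in D:\ a(t')\notin U\text{ for some }t'\ge t\}\le Ce^{-\gamma t}. \tag{8}$$

*The basin of $\Lambda$ is open and has full measure in the orthant. Its complement in $D$ has upper box dimension less than $N$.*

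*(c) Suppose all $\rho_{ij}>0$, and let $U$ be a neighborhood of $\Lambda$. If $\|g\|_{C^1(D)}$ is small enough, almost every orbit of (3) in $D$ eventually stays in $U$.*

By (2), the assumption on mixed equilibria holds whenever the principal minors of $B$ of order at least two are nonzero. For a contour with $\kappa>1$ it is automatic.

**Theorem 2.** *Assume (5).*

*(a) The contour $\Gamma$ is asymptotically stable if and only if $\kappa>1$, or $\kappa=1$ and $N\ge4$.*

*(b) If $\kappa>1$, the conclusions of Theorem 1 hold for $\Gamma$. In particular, $\Gamma$ attracts almost every orbit.*

*(c) If $\kappa>1$ and all $\rho_{ij}>0$, then for small $\|g\|_{C^1(D)}$ system (3) has a contour near $\Gamma$ that attracts almost every point of $D$.*

Part (a) for $\kappa\ne1$ is Hofbauer's criterion [9]. The critical case and parts (b) and (c) are the new statements.

### 3.2 Proof of Theorem 1

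We show that, in logarithmic coordinates, hypersurfaces expand exponentially while they avoid $\Lambda$, although their area can grow only polynomially. Volume arguments are classical for these equations [10] and for almost global stability [16]. Cheung and Piliouras [5] compare exponential with polynomial growth in their study of discrete learning algorithms. The use of hypersurfaces with nonnegative normals comes from Hirsch's theory of competitive systems [8].

#### 3.2.1 Mixed equilibria

Suppose a mixed equilibrium has $s>1$. By (2), there are a principal submatrix $B_S$ and a vector $x\ge0$ with $B_Sx>0$ componentwise. Choose $S$ minimal with this property. Every such $x$ is then positive on $S$, since otherwise we could pass to its support.

We claim that $B_Su\ge0$ implies $u\ge0$, a known property of minimally semipositive matrices [11]. Indeed, if $u$ had a negative entry, then for some $\tau>0$ the vector $x+\tau u$ would be nonnegative with a zero entry, while $B_S(x+\tau u)>0$. This is impossible. Hence $B_S$ is invertible and $B_S^{-1}\ge0$.

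Put $p^T=\mathbf 1^TB_S^{-1}\ge0$, where $\mathbf 1=(1,\dots,1)^T$. Along orbits with support $S$,

$$\frac d{dt}\sum_{i\in S}p_i\log a_i=(p\cdot\mathbf 1)(1-s)+s.$$

Start such an orbit near some $A_k$ with $k\in S$. It converges to $\Lambda$, so the time average of $s$ tends to 1. Then $\sum p_i\log a_i\to+\infty$, which contradicts boundedness.

Thus every mixed equilibrium has $s<1$. The mixed equilibria form a compact set, because the $A_i$ are isolated equilibria. This proves (a).

#### 3.2.2 Averages

We use the usual averaging argument [10, 17]. An ergodic measure $\mu$ on $D$ is concentrated on the points with one fixed support $S$. Let $\bar a$ be its barycenter. For $i\in S$ and $\mu$-almost every orbit,

$$t^{-1}\log a_i(t)\to\int f_i\,d\mu=f_i(\bar a).$$

By recurrence this limit is zero, so $\bar a$ is an equilibrium with support $S$. It is mixed unless $\mu$ is the point mass at some $A_i$. With those exceptions, therefore,

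$$\int(1-s)\,d\mu\ge\gamma_*. \tag{9}$$

#### 3.2.3 An upper bound for areas

Consider a $C^1$ system $\dot a_i=a_iF_i(a)$ for which $D$ is forward invariant and $\partial_jF_i\le0$ on $D$. In the coordinates $z_i=\log a_i$, the variational equation is

$$\dot v=-Mv,\qquad M_{ij}=-a_j\partial_jF_i\ge0.$$

The variables $y_i=z_i-z_N$, $i<N$, identify each slice $\{a>0:s=\sigma\}$ with $\mathbb R^{N-1}$. Let $G_t(y)$ be the value of these variables at time $t$ on the orbit starting at the point $y$ of the slice. Put $J_t=\det DG_t$.

Let $v_1,\dots,v_{N-1}$ solve the variational equation with $v_j(0)=\partial z/\partial y_j$. Define $w$ by $w\cdot u=\det(v_1,\dots,v_{N-1},u)$. Subtracting the last row from the others shows that $J_t=w\cdot\mathbf 1$. At $t=0$ the vector $w$ is normal to the slice, and $J_0=1$. Together with Liouville's formula this gives

$$\dot w=(M^T-\operatorname{tr}M)\,w,\qquad w(0)=a/s. \tag{10}$$

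The off-diagonal coefficients in (10) are nonnegative. Hence $w$ stays nonnegative and nonzero, and $J_t>0$.

Since $F$ is bounded, $|G_t(y)-y|_\infty\le Ct$. Thus $G_t$ is a proper local diffeomorphism of $\mathbb R^{N-1}$, and so it is a diffeomorphism. It follows that

$$\int_{|y|_\infty\le n}J_t\,dy\le(2n+2Ct)^{N-1}.$$

Lebesgue measure is $da=\sigma^{N-1}\prod_i(a_i/\sigma)\,dy\,d\sigma$, and $\prod_i(a_i/\sigma)\le e^{-|y|_\infty}$. Summing over the shells $n-1\le|y|_\infty\le n$, we obtain

$$\int_DJ_t(a)\,da\le C(1+t)^{N-1}. \tag{11}$$

#### 3.2.4 Growth of areas

For system (1), $M=\rho\operatorname{diag}(a)$. Hence $\operatorname{tr}M=s$ and $M\mathbf 1=\rho a=\mathbf 1-f$.

Take any solution $w$ of the differential equation in (10), and put $\tilde w=w\exp\int_0^ts$. Then $\dot{\tilde w}=M^T\tilde w$. Since $f=\dot z$ solves the variational equation, $\tilde w\cdot f$ is constant. Moreover,

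$$\frac d{dt}(\tilde w\cdot\mathbf 1)=\tilde w\cdot\mathbf 1-\tilde w\cdot f.$$

Solving this scalar equation gives the exact formula

$$w(t)\cdot\mathbf 1=\Big[w(0)\cdot\mathbf 1+(e^t-1)\,w(0)\cdot\rho a(0)\Big]\exp\Big(-\int_0^ts\Big). \tag{12}$$

For $w(0)=a/s$ we have $w(0)\cdot\rho a\ge s/N\ge1/(2RN)$. Therefore

$$J_t\ge\frac1{2RN}\exp\int_0^t(1-s). \tag{13}$$

#### 3.2.5 The basin

Choose an open neighborhood $V$ of $\Lambda$ whose orbits stay in $U$ and converge to $\Lambda$. Let $\gamma<\gamma'<\gamma_*$. Apply (9) and (S3) on $D\setminus V$. By (13), for large $t$, an orbit that avoids $V$ during $[0,t]$ has $J_t\ge e^{\gamma't}/(2RN)$. By (11), the initial points of such orbits have volume at most $C(1+t)^{N-1}e^{-\gamma't}$.

This proves (8) and shows that almost every orbit in $D$ enters $V$. Since $D$ is absorbing, the same holds in the whole orthant.

Let $Z$ be the complement of the basin in $D$. Put $2\delta=\operatorname{dist}(Z,\Lambda)>0$, and let $\ell$ be a Lipschitz constant of (1) on $D$. A point of $D$ within $r=\delta e^{-\ell t}$ of $Z$ is at distance at least $\delta$ from $\Lambda$ at time $t$. By (8), the $r$-neighborhood of $Z$ in the convex body $D$ has volume $O(r^{\gamma/\ell})$. Hence $Z$ has upper box dimension at most $N-\gamma/\ell$. This proves (b).

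#### 3.2.6 Perturbations

If all $\rho_{ij}>0$, then (10) and (11) apply to (3) for small $g$. Choose an open $V$ by (S2), and an open $V'\supset\Lambda$ whose closure lies in $V$.

By (12), every nonnegative $w(0)$ satisfies, for the unperturbed system,

$$w(t)\cdot\mathbf 1\ge\frac{\min\rho_{ij}}{2R}\,(w(0)\cdot\mathbf 1)\exp\int_0^t(1-s).$$

So there is $T$ such that $w\cdot\mathbf 1$ grows at least fourfold along each unperturbed segment of length $T$ in $D\setminus V'$.

The coefficients of (10) are continuous on all of $D$, including the faces. By continuous dependence, for small $g$ the quantity $w\cdot\mathbf 1$ at least doubles along each perturbed segment of length $T$ in $D\setminus V$, for every $w(0)\ge0$. As $w$ stays nonnegative, $J_{nT}\ge2^n$ on orbits that never enter $V$. By (11), these orbits form a null set. ∎

### 3.3 Proof of Theorem 2

#### 3.3.1 Passage near the saddles

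Fix small flat cross-sections $\Pi_k$ to the orbits $\Gamma_k$. Hyperbolicity of the saddles and the flow box theorem give a neighborhood $U_0$ of $\Gamma$ with the following standard properties.

An orbit in $U_0$ crosses the $\Pi_k$ in cyclic order. A half-orbit in $U_0$ with finitely many crossings converges to a saddle. If $t_n$ are the consecutive crossing times, with $a(t_n)\in\Pi_n$, then

$$|a(t)-A_n|\le C\big(e^{-\alpha(t-t_{n-1})}+e^{-\alpha(t_n-t)}\big),\qquad t_{n-1}\le t\le t_n, \tag{14}$$

for some $\alpha>0$. These statements hold uniformly for $C^1$-small perturbations, with the saddles replaced by their continuations. The *dwell times* $T_n=t_n-t_{n-1}$ tend to infinity as the distance from $\Gamma$ and the perturbation tend to zero.

#### 3.3.2 One turn around the contour

Put $p_{k+1}=q_k/\lambda_k$. Then $\sum p_i=1$ and $p^TB=(1-\kappa)q^T$. Following Hofbauer [9], consider $W=\sum p_i\log a_i$. It is bounded above on $D$ and satisfies

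$$\dot W=p\cdot f=1-s+(1-\kappa)\,q\cdot a. \tag{15}$$

By (6), the integral of $1-s$ along $\Gamma_k$ equals $\log(c_{k,k+1}/\lambda_k)$. By (14) and dominated convergence, the change of $W$ during one turn is therefore

$$\Delta W=\log\nu+o(1)+(1-\kappa)\int_{\rm turn}q\cdot a\,dt, \tag{16}$$

where $o(1)\to0$ as the turn approaches $\Gamma$. The last integral is comparable to the duration of the turn, so it tends to infinity.

Suppose $\kappa>1$, or $\kappa=1$ and $N\ge4$. In the second case $\nu<1$ by (7). In both cases $\Delta W$ is below a negative constant in a small compact neighborhood of $\Gamma$. A backward half-orbit in this neighborhood with infinitely many crossings would be positive and would have unbounded $W$ from above, which is impossible. Every backward half-orbit there thus converges to a saddle, and so lies in $\Gamma$. By (S1), $\Gamma$ is asymptotically stable.

If $\kappa<1$, then $\Delta W$ exceeds a positive constant near $\Gamma$. A positive orbit cannot converge to a saddle, since $a_{k+1}$ grows near $A_k$. Hence no positive orbit stays near $\Gamma$.

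If $\kappa=1$ and $N=3$, then $\nu=1$. We can choose $\eta_k>0$ with $\eta_{k+1}\lambda_k=\eta_kc_{k,k+1}$. Then $W-\log(\eta\cdot a)$ is a first integral, so no positive orbit approaches $\Gamma$. This proves (a).

#### 3.3.3 Global attraction

Let $\kappa>1$. By (15), a positive equilibrium has $s<1$. If a mixed equilibrium has proper support $S$, choose $i\in S$ with $i-1\notin S$. Then $s-1=(Ba)_i<0$ by (5). Theorem 1 now gives (b).

For (c), the contour persists in (3) as a contour $\Gamma^g$, because each connection joins a saddle to a sink in an invariant plane. We have $p\cdot f(A_k)<0$ for all $k$. By (S3) and continuous dependence, there are $T$ and a compact neighborhood $U\subset U_0$ of $\Gamma$ such that, for small $g$, $W$ drops by at least 1 in time $T$ along every positive orbit of (3) starting in $U$.

A complete orbit in $U$ is therefore not positive. It makes finitely many crossings, and so it lies in $\Gamma^g$. By Theorem 1(c), almost every orbit has its $\omega$-limit set in $U$, hence in $\Gamma^g$. ∎

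## 4. Birth of a Stable Limit Cycle

In [1] the birth of a stable cycle is stated for $\nu>1$, under the conditions on leading directions and a topological hypothesis on the perturbed separatrices. For positive inputs these can be replaced by the single condition $\kappa>1$.

**Theorem 3.** *Assume (5) and $\kappa>1$. There is a neighborhood $U$ of $\Gamma$ such that, for all small $\varepsilon>0$, system (4) has a hyperbolic stable limit cycle attracting every point of $U$. It closes after one turn and tends to $\Gamma$ as $\varepsilon\to0$. Its dwell times satisfy*

$$T_k=(\theta_k+o(1))\log(1/\varepsilon),$$

*where $\theta$ is the unique positive solution of*

$$\theta_k=\min\{1/\lambda_k,\ (K\theta)_k\}. \tag{17}$$

*The points of $D$ not attracted to the cycle have volume $O(\varepsilon^b)$ for some $b>0$.*

The next result shows that for $N\ge4$ the loss of stability is always supercritical. Unlike [15], it needs neither symmetry nor a limiting regime.

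**Theorem 4.** *Let $N\ge4$, and let $\rho^0$ satisfy (5) with $\kappa=1$. Its contour has a neighborhood $U$ with the following property. For all $\rho$ near $\rho^0$ with $\kappa<1$, system (1) has a hyperbolic stable limit cycle attracting every positive point of $U$. It closes after one turn and tends to that contour as $\rho\to\rho^0$. Its dwell times satisfy*

$$T_k=(1+o(1))\,\frac{|\log\nu|}{1-\kappa}\,\frac{\xi_k}{q\cdot\xi}.$$

### 4.1 Proof of Theorems 3 and 4

In *case A* (Theorem 3), put $L=\log(1/\varepsilon)$. In *case B* (Theorem 4), put $\varepsilon=0$ and $L=1/(1-\kappa)$. In both cases $L\to\infty$. The constants $c,C>0$ below do not depend on $L$ or on the orbit.

By Theorem 2(a) and (S2), there is a neighborhood $U$ whose orbits stay in $U_0$ and eventually lie within $o(1)$ of the limiting contour. Fix a positive orbit from $U$, and let $\Omega$ be its $\omega$-limit set. In case A every orbit in $D$ becomes positive at once. The orbit circulates forever, because $(\log a_{k+1})^{\cdot}\ge\lambda_k/2$ near $A_k$.

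#### 4.1.1 Dwell times

In case A we have $\dot a_i\ge-Ca_i+c\varepsilon$. So eventually $a_i\ge c\varepsilon$, and then $T_n\le CL$. The saddles move by $O(\varepsilon)$. In both cases, (14) therefore gives

$$\int_{t_{n-1}}^{t_n}|a-A_n|\,dt\le C. \tag{18}$$

Let $t_*$ be the last crossing of $\Pi_i$ before $t$. By variation of constants,

$$a_i(t)=\hat a_i(t)+\varepsilon\int_{t_*}^t\Psi_i(a(u))\,e^{\int_u^tf_i}\,du,\qquad \hat a_i(t)=a_i(t_*)\,e^{\int_{t_*}^tf_i}. \tag{19}$$

Take $i=n+1$ and $t=t_n$, so that $t_*=t_{n-N+1}$. Both $a_i(t_*)$ and $a_i(t_n)$ are of order one. By (18), replacing $f_i$ with its value at the current saddle changes the exponentials only by bounded factors. Thus

$$1\asymp e^{\lambda_nT_n}\Big(e^{-\sum_mc_{n+1,m}T_m}+\varepsilon\Big).$$

Here and below, $\sum_m$ without limits runs over $n-N+2\le m\le n-1$. Equivalently,

$$T_n=\min\Big\{\frac{\log(1/\varepsilon)}{\lambda_n},\ \sum_mK_{nm}T_m\Big\}+O(1), \tag{20}$$

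where the first entry is absent in case B.

**Case A.** The right side of (17) is monotone and bounded, and it does not decrease small positive multiples of $\xi$. Iterating it gives a positive solution $\theta$. Call $k$ *saturated* if $(K\theta)_k>1/\lambda_k$. A saturated index exists, since otherwise $K\theta=\theta$, contrary to $\kappa>1$.

For a complete orbit in $\Omega$, the number $x=\inf_nT_n/\xi_n$ satisfies $x\ge\min\{cL,\kappa x\}-C$. Since $x\to\infty$ and $\kappa>1$, we get $x\ge cL$. Every limit of the sequences $(T_n/L)_{n\in\mathbb Z}$ therefore solves

$$\tau_n=\min\Big\{1/\lambda_n,\ \sum_mK_{nm}\tau_m\Big\},\qquad c\le\tau_n\le C. \tag{21}$$

The solutions of (21) form a compact set, invariant under shifts by $N$. So the ratio $\tau_n/\theta_n$ attains its maximum and minimum over all solutions and all $n$.

Suppose the maximum is $r>1$, attained at $n$. Then $\theta_n<1/\lambda_n$, so

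$$r\theta_n=\tau_n\le\sum_mK_{nm}\tau_m\le r(K\theta)_n=r\theta_n.$$

Suppose instead that the minimum is $r<1$, attained at $n$. Then $\tau_n<1/\lambda_n$, so

$$r\theta_n=\tau_n=\sum_mK_{nm}\tau_m\ge r(K\theta)_n\ge r\theta_n.$$

In either case $n$ is not saturated, and the same ratio is attained at $n-1$. Repeating the argument, we reach a saturated index, which is a contradiction. Hence $\tau_n=\theta_n$. This proves that $\theta$ is unique and that $T_n/L\to\theta_n$ uniformly on $\Omega$.

**Case B.** By (20), $T_n\ge cT_{n-1}$, and then also $T_n\le CT_{n-1}$. By (18) and (19), $|\log a_i(t_n)|\le CT_n$ for all $i$, while $-\log a_{n-1}(t_n)\ge cT_n$. So $Y_l=-W(t_{lN})$ is comparable to the adjacent dwell times. Formula (16), which is uniform in $\rho$ near $\rho^0$, becomes

$$Y_{l+1}-Y_l=|\log\nu|+o(1)-\Theta_l/L,\qquad cY_l\le\Theta_l\le CY_l.$$

Thus $Y_l$ rises by at least a fixed amount when $Y_l/L$ is small, and falls by at least a fixed amount when $Y_l/L$ is large. Also $(1-C/L)Y_l\le Y_{l+1}\le Y_l+C$. Hence eventually $Y_l\asymp L$.

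In both cases, $\Omega$ is a compact set of positive points, and $T_n\asymp L$ on it.

#### 4.1.2 Linearization along the orbit

Fix an orbit in $\Omega$, and put $u_n=(t_{n-1}+t_n)/2$. Write $\chi=e^{-\beta L}$, where the constant $\beta>0$ may decrease from line to line.

By (14), $|a-A_n|\le\chi$ on the middle half of $[t_{n-1},t_n]$. We also have

$$a_j\le\chi\quad\text{on }[u_n,u_{n+1}],\qquad j\ne n,n+1. \tag{22}$$

Indeed, up to bounded factors and terms $O(\varepsilon)$, (19) shows that such a coordinate either decreases throughout this interval or first decreases and then increases. It is small at both ends.

Put $d_i=\varepsilon\Psi_i/a_i\in[0,C]$ and

$$r_i(t)=\hat a_i(t)/a_i(t)=\exp\Big(-\int_{t_*}^td_i\Big)\in(0,1].$$

In the coordinates $z=\log a$, the variational equation is

$$\dot v_i=-d_iv_i+\sum_jh_{ij}a_jv_j,\qquad h_{ij}=-\rho_{ij}+\varepsilon\,\partial_j\Psi_i/a_i=O(1). \tag{23}$$

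One solution is $\varphi=\dot z=f+d$. At time $u_n$,

$$\varphi_n=O(\chi),\qquad\varphi_{n+1}=\lambda_n+O(\chi),\qquad\varphi_i=-c_{in}r_i+O(\chi)\quad(i\ne n,n+1). \tag{24}$$

This is immediate in case B. In case A, the second formula follows from $a_{n+1}(u_n)\ge c\varepsilon e^{\lambda_nT_n/2}$. For the third, the integral term in (19) equals $(1+O(\chi))\,\varepsilon\Psi_i(A_n)/c_{in}$, so $d_i=c_{in}(1-r_i)+O(\chi)$.

The forward propagator of (23) is uniformly bounded on $[u_n,u_{n+1}]$. To see this on $[u_n,t_n]$, omit the terms of the sum with $j\ne n$. Then $v_n$ decays exponentially, and each other component satisfies $\dot v_i=-d_iv_i+O(|v_n|)$. The omitted coefficients have bounded integrals by (18), so Gronwall's inequality restores them. The same argument applies on $[t_n,u_{n+1}]$ with $n+1$ in place of $n$.

Given a solution $v$ of (23), let $v^{(n)}$ be $v$ minus the multiple of $\varphi$ that makes $v^{(n)}_{n+1}(u_n)=0$. Define $X_n$ and $\delta_n$ by

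$$X_n=v^{(n)}(u_n),\qquad v^{(n)}=v^{(n-1)}-\delta_n\varphi.$$

The propagator bound gives $|X_n|+|\delta_n|\le C|X_{n-1}|$.

On the second quarter of $[t_{n-1},t_n]$, the $n$-th component of $v^{(n-1)}$ satisfies $\dot v_n=-v_n+O(\chi)|X_{n-1}|$. Together with (24), this shows that the $n$-th component of $X_n$ is $O(\chi)|X_{n-1}|$.

Now consider, on $[u_n,u_{n+1}]$, the function whose components $n$ and $n+1$ vanish and whose other components are $X_{n,j}\exp(-\int_{u_n}^td_j)$. By (22), it solves (23) up to $O(\chi)|X_n|$. The propagator bound yields

$$v_j^{(n)}(u_{n+1})=\begin{cases}\dfrac{r_j(u_{n+1})}{r_j(u_n)}\,X_{n,j}+O(\chi)|X_{n-1}|,&j\ne n,n+1,\\[2mm]O(\chi)|X_{n-1}|,&j=n,n+1.\end{cases} \tag{25}$$

Let $n-N+1\le i\le n-1$. We follow component $i$ from time $u_{i+1}$, applying (24) and (25) at each step. The ratios of $r_i$ are at most one and telescope, so

$$v_i^{(n-1)}(u_n)=r_i(u_n)\sum_{m=i+1}^{n-1}c_{im}\delta_m+O(\chi)|X_{n-N}|.$$

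Taking $i=n-N+1$ gives the first of the following relations. The other values of $i$ give the second:

$$\delta_n=r_{n+1}(u_n)\sum_mK_{nm}\delta_m+O(\chi)|X_{n-N}|,$$

$$|X_n|\le C\sum_{m=n-N+1}^{n}|\delta_m|+C\chi|X_{n-N}|. \tag{26}$$

In case A, for saturated $n$, (19) gives

$$r_{n+1}(u_n)\le C\varepsilon^{-1}\exp\Big(-\lambda_n\sum_mK_{nm}T_m\Big)\le\chi.$$

Let $\hat K$ be $K$ with its saturated rows set to zero in case A, and let $\hat K=K$ in case B. Then

$$|\delta_n|\le\sum_m\hat K_{nm}|\delta_m|+C\chi|X_{n-N}|. \tag{27}$$

#### 4.1.3 Poincaré map

There are a vector $\zeta>0$ and a number $0<\vartheta<1$ with $\hat K\zeta\le\vartheta\zeta$ and $\chi=o(1-\vartheta)$.

In case B, take $\zeta=\xi$, normalized to have sum one, and $\vartheta=\kappa=1-1/L$. In case A, the matrix $(\hat K_{km}\theta_m/\theta_k)$ is substochastic, and from every index the steps $k\to k-1$ lead to a zero row. Its spectral radius is therefore less than one, and we take $\zeta=(I-\hat K)^{-1}\mathbf 1$.

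Put $\omega=((1+\vartheta)/2)^{1/N}$ and $C_1=4CN\max\zeta_k$. Choose $H=O(|X_0|)$ such that

$$|\delta_n|\le H\zeta_n\omega^n,\qquad|X_n|\le C_1H\omega^n \tag{28}$$

for $1\le n\le N$. If (28) holds before step $n$, then for large $L$, (27) gives

$$|\delta_n|\le H\omega^{n-N}(\vartheta\zeta_n+CC_1\chi)\le H\zeta_n\omega^n,$$

and (26) gives the bound on $X_n$. So (28) holds for all $n\ge1$.

Thus all variations decay exponentially modulo the flow direction. For fixed $L$, the Poincaré map $P$ of $\Pi_1$ satisfies $\|DP^l\|\to0$ uniformly on $\Omega\cap\Pi_1$. Choose $l$ with $\|DP^l\|\le1/2$ on a neighborhood of this set, and a point of the set that is recurrent for $P^l$. Some power of $P^l$ maps a small ball around that point into itself as a contraction. Hence $\Omega$ is a hyperbolic stable periodic orbit.

Let $\Pi'\subset U$ be the set of positive points in a small fixed ball of $\Pi_1$ around its intersection with the limiting contour. By what we have just proved, the equivalence relation $|P^lx-P^ly|\to0$ has open classes in $\Pi'$. Since $\Pi'$ is convex, there is only one class. The cycle is therefore unique. If $x$ lies on it, then $x$ and $Px$ are equivalent, so $Px=x$ and the cycle closes after one turn.

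In case B, (20) shows that every limit of $(T_k/L)$ is a multiple of the limiting Perron vector $\xi$. Setting $\Delta W=0$ in (16) and using (18) gives $\sum q_kT_k/L=|\log\nu|+o(1)$. This proves Theorem 4.

In case A, it remains to estimate the basin. At time $t=L/(2\ell)$, the orbits of (1) and (4) from the same point of $D$ differ by $O(\varepsilon e^{\ell t})=O(\sqrt\varepsilon)$. By (8), applied to a smaller neighborhood, the perturbed orbit is then in $U$, except for initial points of total volume $O(\varepsilon^{\gamma/(2\ell)})$. ∎

## 5. WLC in Particular Networks

### 5.1 A Ring of Identical Neurons

Let $\rho_{k+1,k}=\rho_-<1$, and let all other off-diagonal entries equal $\rho_+>1$. Then

$$\kappa=\frac{(N-2)(\rho_+-1)}{1-\rho_-}.$$

The condition $\nu>1$ requires $\rho_+-1>1-\rho_-$. Theorem 2 gives almost global attraction with a threshold $N-2$ times smaller. It does so although every set of pairwise nonadjacent neurons supports an equilibrium.

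For $\kappa>1$, a weak input gives dwell times asymptotic to $\log(1/\varepsilon)/(1-\rho_-)$. For $N\ge4$ and $\kappa$ slightly below one, the limit cycle of (1) has dwell times asymptotic to $N\log(N-2)/[(1-\rho_-)(1-\kappa)]$.

### 5.2 Two-Dimensional Heteroclinic Attractors

Let $N\ge5$, and suppose that for every $k$,

$$0<\rho_{k+2,k}\le\rho_{k+1,k}<1,\qquad\rho_{jk}-1>1-\rho_{k+2,k}\quad(j\ne k,k+1,k+2).$$

Afraimovich, Moses and Young [2] proved that the unstable manifolds of the saddles then form an asymptotically stable cylinder or Möbius strip. By Theorem 1, for almost every such matrix this surface attracts almost every orbit.

### 5.3 Widely Different Time Scales

The smallness of $g$ in Theorem 2(c) cannot be dropped. Take $N=3$, $\rho_-=1/4$ and $\rho_+=2$, and consider $\dot a_i=\mu_ia_if_i$ with $\mu=(1,1,6)$.

The derivative of $\sum\mu_i^{-1}\log a_i$ is $3-13s/4$, which is negative at the saddles. By the argument of Section 3.3.2, the contour is asymptotically stable.

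The characteristic polynomial of $-\operatorname{diag}(\mu)\rho$ is

$$x^3+8x^2+\tfrac{13}2x+\tfrac{1443}{32}.$$

Since $8\cdot\frac{13}2>\frac{1443}{32}$, the Routh–Hurwitz criterion shows that the equilibrium $\frac4{13}(1,1,1)$ is a sink. An open set of orbits therefore misses the contour.

## 6. Discussion

In the canonical model, a stable heteroclinic network through all the neurons generically leaves no room for another attractor. A local stability test, such as those of [1, 2, 9, 14], thus determines the fate of almost every initial state. The total activity $s$ at the mixed equilibria gives an explicit lower bound for the rate of capture. For a contour with $\kappa>1$, the order of switching is set by the connections alone, and the input sets the tempo through (17).

Two questions remain open. At $\kappa=1$ with $N\ge4$, we have proved that the contour is asymptotically stable, but not that its basin has full measure. With a positive input, we have proved that the points missing the limit cycle have volume $O(\varepsilon^b)$, but not that they form a null set.
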